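\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\dual}{{\scriptscriptstyle\vee}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\EEE}{{\mathcal E}}
\newcommand{\FFF}{{\mathcal F}}
\newcommand{\LLL}{{\mathcal L}}
\newcommand{\UUU}{{\mathcal U}}
\newcommand{\WWW}{{\mathcal W}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pr}{pr}

\title[Pfaffian quadrics and rank-2 vector bundles]
{Pfaffian quadrics and rank-2 vector bundles\\
on the prime Fano threefold of genus 7}
\author{Claude}
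\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A prime Fano threefold $X$ of genus 7 is a linear section of the spinor
tenfold. Iliev and Markushevich showed, for generic $X$, that the orthogonal
linear section is the moduli space of stable rank-2 vector bundles on $X$
with $c_1=1$, $c_2=5$. A short proof of this theorem is given, valid for every
smooth $X$. It consists in writing down the inverse of their map: a bundle is
sent to the span of the five Pfaffians of the matrix $(a_i\wedge a_j)$, where
the $a_i$ form a basis of its global sections.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

A {\em prime Fano threefold of genus} 7 is a smooth complex projective
threefold $X$ whose anticanonical class is ample, generates $\Pic X$ and has
degree 12. Mukai \cite{Mu-1} found that these threefolds are the transversal
linear sections $\Sigma^+\cap\PP^8$ of the spinor tenfold
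$\Sigma^+\subset\PP^{15}$; see \cite{BKM} for a complete proof. Here $\Sigma^+$
is one of the two families of maximal isotropic subspaces of a 10-dimensional
quadratic space $V$. The other family $\Sigma^-$ lies in the dual projective
space, and the orthogonal section
$\Gamma=\check X=\Sigma^-\cap(\PP^8)^\perp$ is a canonical curve of genus 7.

Let $M_X=M_X(2;1,5)$ be the moduli scheme of stable rank-2 vector bundles on
$X$ with determinant $\OOO_X(1)$ and with $c_2$ of degree 5. The purpose of this
paper is to give a direct proof of the following result.

\begin{theorem}\label{main}
For any prime Fano threefold $X$ of genus $7$, the scheme $M_X$ is isomorphic
to the smooth curve $\Gamma=\check X$, and it is a fine moduli space.
\end{theorem}

For generic $X$, the isomorphism is the main theorem of Iliev--Markushevich
\cite{IM}. They define a map $\rho:\Gamma\to M_X$ and study $M_X$ in two
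separate ways. Irreducibility is reduced to Mukai's theorem on moduli of
sheaves on a K3 surface, by means of the theorems of Maruyama and Moishezon on
hyperplane sections. Smoothness is obtained from the normal bundles of
degenerate elliptic quintics, which are controlled by two birational
transformations of $X$ and a deformation argument.

The statement for all smooth $X$, conjectured in \cite{IM}, is also known.
Brambilla--Faenzi show that the bundles of $M_X$ are globally generated and
have no intermediate cohomology (\cite{BF-1}, Proposition 3.5). From this they
get smoothness by the vanishing of $\Ext^2$, and irreducibility by applying
Grothendieck--Riemann--Roch to a universal sheaf; for the identification of the
curve they refer to \cite{IM} (see \cite{BF-2}, Section 3.1). Kuznetsov
(\cite{K-2}, Proposition 5.13) starts from the semiorthogonal decomposition of
the derived category of $X$.

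We construct instead the inverse of $\rho$. Following Mukai \cite{Mu-2}, regard
$V$ as the space of quadrics containing $X$; the isotropic subspace $U_x$ of a
point $x\in X$ then consists of the quadrics singular at $x$. Five independent
sections $a_1,\ldots,a_5$ of a bundle $E\in M_X$ give a skew-symmetric matrix of
linear forms $(a_i\wedge a_j)$, whose $4\times4$ Pfaffians span a subspace
$L\subset V$. Differentiating the Pfaffians, one finds that $L\cap U_x$ is the
fiber of $E^\dual$ at $x$. Since $X$ lies on no quadric of rank $\leq4$, this
forces $L$ to be isotropic. Thus $L$ is a point of $\Gamma$, and $E$ is its
image under $\rho$. The computation is valid over any base, so it gives an
isomorphism of schemes.

Smoothness and irreducibility of $M_X$ therefore need no proof of their own,
and we use no K3 surfaces, birational maps, deformation theory or derived
categories. Besides the classical facts on spinors listed in
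Section~\ref{tenfold}, the tools are Riemann--Roch, Serre duality, base change
and Bogomolov's inequality.

Several ingredients are borrowed, though we prove them again. The map $\rho$,
Lemma \ref{dualsect} and the computation of $c_2$ come from \cite{IM}, and the
description of the universal bundle from \cite{K-1}. The closest antecedent of
our argument is in Lemmas 2.5, 2.6 and 4.5 of \cite{IM}. There a point of
$\check X$ is recovered from the Pl\"ucker quadrics of a given embedding
$X\hookrightarrow G(2,5)$, assumed to stay independent on the span of $X$; for
curves, their isotropy is deduced from the injectivity of a Petri map, due to
Bertram--Feinberg \cite{BeF}. Lemma \ref{petri}~(i) is an observation of Voisin
\cite{V}, and Pfaffians of sections of rank-2 bundles are familiar from the
theory of syzygies (see \cite{AN}). The vanishing of $H^2$ in
Lemma~\ref{cohomology} follows Mumford's way of deducing vanishing theorems from
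Bogomolov's inequality, applied to Fano threefolds in \cite{BF-1}. What appears
to be new is the use of formula (\ref{diff}) and Lemma \ref{petri}~(ii), which
require no prior knowledge of global generation and which work in families.

Section \ref{tenfold} fixes the notation for spinors. In Section \ref{linsect}
we describe the quadrics through $X$. The map $\rho$ is defined in
Section~\ref{map-rho} and inverted on closed points in Section \ref{pfaffians}.
In Section \ref{proof-MT} we invert it in families, which proves
Theorem~\ref{main}.

\section{Spinors in dimension ten}\label{tenfold}

Let $V$ be a 10-dimensional complex vector space with a nondegenerate symmetric
form $(\cdot\,,\cdot)$, and let $S=S^+\oplus S^-$ be the spinor space. Vectors
act on $S$, exchanging the two 16-dimensional summands, and
$vv'+v'v=(v,v')$. The scheme of 5-dimensional isotropic subspaces of $V$ is
smooth and has two components $\Sigma^\pm$, both homogeneous under
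$\operatorname{Spin}(V)$. Each such subspace is the annihilator
$\{v\mid vs=0\}$ of a spinor $s$, unique up to a scalar and called pure. This
embeds $\Sigma^\pm$ in $\PP(S^\pm)$ as a tenfold of degree 12 with canonical
bundle $\OOO(-8)$. We write $U_x$ and $L_w$ for the subspaces corresponding to
$x\in\Sigma^+$ and $w\in\Sigma^-$, and $\UUU$, $\LLL$ for the tautological
bundles.

Every $w\in\Sigma^-$ provides a model of $S$. Put $L=L_w$ and choose an
isotropic complement $L'$. Then $S=\wedge^\bullet L$, where $L$ acts by exterior
multiplication and $L'$ by contraction. We have $w=[\wedge^5L]$, and the elements
of $S^+$ are written as
$$
s=u+\xi+\eta\in\CC\oplus\wedge^2L\oplus\wedge^4L .
$$
The spaces $S^+$, $S^-$ are dual under the fundamental form $\beta$. For $s$ of
degree $k$, the number $\beta(s,t)$ is the component of
$(-1)^{k(k-1)/2}s\wedge t$ in $\wedge^5L\simeq\CC$. This form is symmetric and
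satisfies $\beta(vs,t)=\beta(s,vt)$. The hyperplane of $S^+$ defined by $w$ is
$u=0$. To $v\in V$ we attach the quadratic form $Q_v(s)=\frac12\beta(vs,s)$ on
$S^+$. Its differential at $s$ is $\beta(vs,\cdot)$, and
\begin{equation}\label{Qv}
Q_v(u+\xi+\eta)=v\wedge\bigl(u\eta-\tfrac12\,\xi\wedge\xi\bigr)
\qquad\mbox{for }v\in L .
\end{equation}

We will use three classical facts; see \cite{C}, Chapter III for the first two,
and \cite{Mu-2}, \cite{RS} for the third.

\begin{itemize}
\item[(S1)] Two maximal isotropic subspaces lie in different families if and only
if their intersection has even dimension.
\item[(S2)] For $x=[s]\in\Sigma^+$ and $w=[t]\in\Sigma^-$, one has
$\beta(s,t)=0$ if and only if $U_x\cap L_w\neq0$.
\item[(S3)] $\Sigma^+$ is arithmetically Cohen--Macaulay, and the $Q_v$ form a
10-dimensional space of quadrics generating its homogeneous ideal.
\end{itemize}

Denote by $T_p\subset S^\pm$ the affine tangent space of $\Sigma^\pm$ at $p$.

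\begin{lemma}\label{tangent}
In the model associated to $w$, the following hold.

(i) $T_w=\wedge^3L\oplus\wedge^5L$.

(ii) For any hyperplane $K\subset L$, the point $p=[\wedge^4K]$ lies on
$\Sigma^+$, and $T_p=\wedge^2K\oplus\wedge^4L$.

(iii) For any $p\in\Sigma^+$, the scheme $\Sigma^+\cap\PP(T_p)$ is a
$7$-dimensional cone over the Grassmannian $G(2,5)\subset\PP^9$.
\end{lemma}

\begin{proof}
The line $\wedge^4K$ is annihilated by $K\oplus(K^\perp\cap L')$, so it consists
of pure spinors. By homogeneity, $T_{[s]}=\CC s+\mathfrak{so}(V)s$ is the span of
the spinors $vv's$ with $v,v'\in V$. This gives (i) and (ii). It suffices to check
(iii) for $p=[1]$, where $T_p=\{\eta=0\}$. On this space the $Q_v$ with $v\in L'$
vanish for reasons of degree, and by (\ref{Qv}) those with $v\in L$ give the
Pl\"ucker equations $\xi\wedge\xi=0$.
\end{proof}

\section{Linear sections and their quadrics}\label{linsect}

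From now on, $A\subset S^+$ is a 9-dimensional subspace, and
$$
X=\Sigma^+\cap\PP(A),\qquad \Gamma=\Sigma^-\cap\PP(A^\perp).
$$
The first intersection is assumed to be transversal, that is, $A+T_x=S^+$ for
all $x\in X$. Recall that $\Pic X=\ZZ\cdot\OOO_X(1)$, $\omega_X=\OOO_X(-1)$ and
$H^i(\OOO_X)=0$ for $i>0$. For a quadratic form $Q$ on $A$, we denote by
$d_sQ\in A^\dual$ its differential at $s\in A$.

\begin{lemma}\label{quadrics}
(i) $H^0(\OOO_X(1))=A^\dual$, and $v\mapsto Q_v|_A$ is an isomorphism of $V$ onto
the space of quadratic forms on $A$ vanishing on $X$.

(ii) For $x=[s]\in X$, one has $d_s(Q_v|_A)=0$ if and only if $v\in U_x$.

(iii) No nonzero quadratic form on $A$ of rank $\leq4$ vanishes on $X$.
\end{lemma}

\begin{proof}
(i) By (S3), the seven equations of $A$ form a regular sequence in the
coordinate ring of $\Sigma^+$. So the quotient ring has the same graded Betti
numbers. Being Cohen--Macaulay of dimension 4, it equals
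$\bigoplus_nH^0(\OOO_X(n))$.

(ii) The linear form $\beta(vs,\cdot)$ is zero on $T_x$, because $Q_v$ vanishes
on $\Sigma^+$. As $A+T_x=S^+$, it is zero on $A$ if and only if $vs=0$.

(iii) Ranks 1 and 2 are excluded because $X$ is irreducible and spans $\PP(A)$.
A form of rank 3 or 4 can be written as $l_1l_2-l_3l_4$, with nonzero linear forms
$l_i$ such that $l_1$ is proportional to neither $l_3$ nor $l_4$. Since
$\OOO_X(1)$ generates $\Pic X$, each $l_i$ cuts out a prime divisor. Hence
$l_1l_2$ and $l_3l_4$ have different divisors on $X$.
\end{proof}

We identify $V$ with a subspace of $\Sym^2A^\dual$ by means of (i).

\begin{lemma}\label{dualsect}
Let $w\in\Gamma$ and $L=L_w$. Then $A\subset\wedge^2L\oplus\wedge^4L$ and
$A\cap\wedge^4L=0$. The scheme $\Gamma$ is a smooth curve of genus $7$.
\end{lemma}

\begin{proof}
The inclusion says that $u=0$ on $A$, which holds because $w\in\PP(A^\perp)$. A
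nonzero element of $A\cap\wedge^4L$ would span $\wedge^4K$ for some hyperplane
$K\subset L$. By Lemma \ref{tangent}~(ii), it would define a point $p\in X$ with
$A+T_p\subset\{u=0\}$, contrary to transversality.

By Lemma \ref{tangent}~(i), the annihilator of $A^\perp+T_w$ is
$A\cap\wedge^4L=0$. So $\Gamma$ is a transversal section of $\Sigma^-$ by nine
hyperplanes, and its genus is given by adjunction.
\end{proof}

\section{The map $\rho:\Gamma\to M_X$}\label{map-rho}

If $E$ is a rank-2 bundle on $X$ with determinant $\OOO_X(1)$, then
$E^\dual\simeq E(-1)$. As $\OOO_X(1)$ generates $\Pic X$, such a bundle is stable
if and only if $H^0(E(-1))=0$.

Let $w\in\Gamma$, $L=L_w$ and $x\in X$. By Lemma \ref{dualsect},
$x=[\xi+\eta]$ with $\xi\neq0$. By (S1) and (S2), the space $L\cap U_x$ has
dimension at least 2, and its elements satisfy $v\wedge\xi=0$. Hence $\xi$ is
decomposable, and $L\cap U_x$ is the plane with Pl\"ucker vector $\xi$. The map
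$\LLL\to(V\otimes\OOO)/\UUU$ has therefore constant rank on the smooth variety
$X\times\Gamma$. Its kernel is a rank-2 subbundle of $\LLL$, whose formation
commutes with base change. Define $\EEE$ by
\begin{equation}\label{universal}
\EEE^\dual=\ker\bigl(\LLL\to(V\otimes\OOO_{X\times\Gamma})/\UUU\bigr).
\end{equation}
Its restriction $\EEE_w$ to $X\times\{w\}$ is the pullback of the dual
tautological bundle under the linear projection $X\to G(2,L)$,
$[\xi+\eta]\mapsto[\xi]$. In particular, $\det\EEE_w=\OOO_X(1)$.

\begin{proposition}\label{rho}
For every $w\in\Gamma$, the bundle $\EEE_w$ is stable and has $c_2=5$. Thus
$\EEE$ defines a morphism $\rho:\Gamma\to M_X$.
\end{proposition}

\begin{proof}
A section of $\EEE_w^\dual\subset L\otimes\OOO_X$ is a vector $v$ lying in $U_x$
for all $x\in X$. By Lemma \ref{quadrics}, the kernel of the quadratic form
$Q_v|_A$ contains the cone over $X$, which spans $A$. So $v=0$, and $\EEE_w$ is
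stable.

Choose $\ell\in L^\dual$ inducing a nonzero section of $\EEE_w$, and let $Z$ be
the zero scheme of this section. By stability, $\dim Z\leq1$. Put $K=\ker\ell$ and
$p=[\wedge^4K]$. Then $Z$ is cut out in $X$ by the linear condition
$\xi\in\wedge^2K$, so Lemma \ref{tangent}~(ii) gives
$$
Z=\bigl(\Sigma^+\cap\PP(T_p)\bigr)\cap\PP(A).
$$
Both $T_p$ and $A$ lie in the hyperplane $u=0$, in which $A$ has codimension 6.
Thus $Z$ is a proper intersection of six hyperplanes with the 7-dimensional cone
over $G(2,5)$. This cone is Cohen--Macaulay of degree 5, so $\deg Z=5$.
\end{proof}

\section{Pfaffian quadrics of a rank-2 vector bundle}\label{pfaffians}

In this section, $E$ is a stable rank-2 bundle on $X$ with a fixed isomorphism
$\det E\simeq\OOO_X(1)$. For $a,b\in H^0(E)$, let $[a,b]\in A^\dual$ be the linear
form given by the section $a\wedge b$ of $\det E$.

\begin{lemma}\label{petri}
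(i) If $a,b\in H^0(E)$ are linearly independent, then $[a,b]\neq0$.

(ii) For any $5$-dimensional subspace $W\subset H^0(E)$, the natural map
$\Sym^2W\to H^0(\Sym^2E)$ is injective.
\end{lemma}

\begin{proof}
(i) Otherwise $a,b$ generate a subsheaf of rank 1. Its saturation is a line
bundle $\OOO_X(k)\subset E$ with two independent sections. Then $k\geq1$, contrary
to stability.

(ii) Let $f$ be in the kernel, and let $0\neq a\in W$. By (i), the sheaf map
$a\wedge\cdot:E\to\OOO_X(1)$ embeds the 4-dimensional space $W/\CC a$ into
$A^\dual$. The image of $f$ in $\Sym^2(W/\CC a)\subset\Sym^2A^\dual$ is a
quadratic form of rank $\leq4$ vanishing on $X$, so it is zero by
Lemma~\ref{quadrics}~(iii). In other words $f$, viewed as a quadratic form on
$W^\dual$, vanishes on the hyperplane $a^\perp$. These hyperplanes cover
$W^\dual$, so $f=0$.
\end{proof}

The expression
\begin{equation}\label{pf}
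\Pf(a,b,c,d)=[a,b][c,d]-[a,c][b,d]+[a,d][b,c]\in\Sym^2A^\dual
\end{equation}
is multilinear and alternating in the four sections. Since $E$ has rank 2, it
vanishes on $X$ by the Pl\"ucker relation, so it belongs to $V$. For a
5-dimensional subspace $W\subset H^0(E)$ we obtain a linear map
$$
P:W^\dual\simeq\wedge^4W\longrightarrow V,
$$
well defined up to a nonzero scalar. In a basis $a_1,\ldots,a_5$ of $W$, it sends
$a_i^\dual$ to $(-1)^{i-1}P_i$, where
$P_i=\Pf(a_1,\ldots,\widehat{a_i},\ldots,a_5)$.

Given $x=[s]\in X$, we can choose the basis so that $a_3,a_4,a_5$ vanish at $x$;
call such a basis {\em adapted to} $x$. Then all the forms $[a_i,a_j]$ with $i<j$
vanish at $s$, except possibly $[a_1,a_2]$. With $\delta=[a_1,a_2](s)$, the Leibniz
rule gives
\begin{equation}\label{diff}
\begin{gathered}
d_sP_1=d_sP_2=0,\\
d_sP_3=\delta\,[a_4,a_5],\qquad d_sP_4=\delta\,[a_3,a_5],\qquad
d_sP_5=\delta\,[a_3,a_4].
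\end{gathered}
\end{equation}

\begin{proposition}\label{key}
Let $W\subset H^0(E)$ be a $5$-dimensional subspace. Then $P$ is injective, its
image is $L_w$ for some $w\in\Gamma$, and $E\simeq\EEE_w$. Moreover, $W$ generates
$E$, and $W=H^0(E)$.
\end{proposition}

\begin{proof}
Let $X^0\subset X$ be the open set on which $W$ generates $E$. It is nonempty by
Lemma \ref{petri}~(i), and $x\in X^0$ if and only if $\delta\neq0$. For
$x\in X^0$, the fiber $E_x^\dual$ is the subspace
$\langle a_1^\dual,a_2^\dual\rangle$ of $W^\dual$. The forms $[a_4,a_5]$,
$[a_3,a_5]$, $[a_3,a_4]$ are linearly independent by Lemma \ref{petri}~(i), because
every bivector in a 3-dimensional space is decomposable. Hence (\ref{diff}) and
Lemma~\ref{quadrics}~(ii) yield
\begin{equation}\label{preimage}
P^{-1}(U_x)=
\begin{cases}
E_x^\dual & \mbox{if }x\in X^0,\\
W^\dual & \mbox{if }x\notin X^0.
\end{cases}
\end{equation}

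Suppose that $P(\lambda)=0$ with $\lambda\neq0$. Then $\lambda\in E_x^\dual$ for
all $x\in X^0$, so at each such point the sections in $\ker\lambda\subset W$ span
only a line in $E_x$. This contradicts Lemma \ref{petri}~(i). Thus $P$ is
injective, and $L=P(W^\dual)$ has dimension 5.

Let $f\in\Sym^2W$ be the pullback by $P$ of the quadratic form of $V$. As $U_x$ is
isotropic, $f$ vanishes on $E_x^\dual$ for all $x\in X^0$. So its image in
$H^0(\Sym^2E)$ is zero, and $f=0$ by Lemma \ref{petri}~(ii). Thus $L$ is a maximal
isotropic subspace.

For $x\in X^0$ we have $\dim(L\cap U_x)=2$, so $L=L_w$ with $w\in\Sigma^-$ by (S1).
For $x\notin X^0$, formula (\ref{preimage}) would give $L=U_x$, which is impossible
as $U_x$ belongs to the other family. Hence $X^0=X$, and $P$ maps $E_x^\dual$
isomorphically onto $L\cap U_x$ for every $x\in X$. By (S2), the hyperplane defined
by $w$ contains $X$, that is, $w\in\Gamma$. By (\ref{universal}), $E\simeq\EEE_w$.

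Finally, if $h^0(E)\geq6$, then four independent sections vanish at any given
point. A 5-dimensional space containing them does not generate $E$, contrary to
what has just been proved.
\end{proof}

The next lemma shows that the proposition applies to every bundle of $M_X$. We use
Bogomolov's inequality in the following form: on a smooth complex projective
threefold with an ample class $H$, a slope-semistable torsion-free sheaf with
$c_1=0$ satisfies $c_2\cdot H\geq0$ (\cite{HL}, Theorem 7.3.1).

\begin{lemma}\label{cohomology}
If $E\in M_X$, then $h^0(E)=5$ and $h^i(E)=0$ for $i>0$.
\end{lemma}

\begin{proof}
By Serre duality, $H^2(E)$ is dual to $\Ext^1(E,\OOO_X(-1))$. Consider an extension
$$
0\longrightarrow\OOO_X(-1)\longrightarrow F\longrightarrow E\longrightarrow0 .
$$
We have $c_1(F)=0$ and $\deg c_2(F)=5-12<0$. Hence $F$ has a saturated subsheaf $G$
of rank 1 or 2 with $c_1(G)\geq1$. In rank 1, $G$ would be a line bundle, and this
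is excluded by $H^0(F(-1))=0$. So $F/G$ is torsion-free of rank 1 with
$c_1\leq-1$, and there is a nonzero map $F\to\OOO_X(-1)$. By stability, this map
does not factor through $E$. Its restriction to $\OOO_X(-1)$ is then a nonzero
scalar, and the extension splits. Thus $H^2(E)=0$.

Riemann--Roch gives $\chi(E)=10-\deg c_2(E)=5$, so $h^0(E)=5+h^1(E)+h^3(E)\geq5$.
By Proposition \ref{key}, $h^0(E)=5$, and the assertion follows.
\end{proof}

To each $E\in M_X$ we have now attached a point $\sigma(E)\in\Gamma$, namely the
span of the quadrics (\ref{pf}), and $\rho(\sigma(E))=[E]$.

\begin{lemma}\label{left-inverse}
$\sigma(\EEE_w)=w$ for all $w\in\Gamma$.
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_5$ be a basis of $L_w$, and write
$\xi=\sum_{i<j}x_{ij}\,e_i\wedge e_j$. The dual basis gives sections $a_i$ of
$\EEE_w$ with $[a_i,a_j]=x_{ij}|_A$. Since $u=0$ on $A$, formula (\ref{Qv}) shows
that $P_i=\pm Q_{e_i}|_A$. So the 5-dimensional span of the quadrics (\ref{pf})
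contains $L_w$, and is equal to it.
\end{proof}

\section{The inverse of $\rho$ in families}\label{proof-MT}

By a {\em family} over a scheme $B$ of finite type over $\CC$, possibly nonreduced,
we mean a vector bundle $\FFF$ on $X\times B$ whose restrictions over the closed
points of $B$ belong to $M_X$. Two families are equivalent if they differ by a twist
with a line bundle from $B$. The scheme $M_X$ corepresents the functor of equivalence
classes of families (\cite{HL}, Chapter 4).

\begin{proposition}\label{families}
To each family $\FFF$ over $B$ one can attach a morphism
$\sigma_\FFF:B\to\Gamma$, given on closed points by
$b\mapsto\sigma(\FFF|_{X\times\{b\}})$, such that $\FFF$ is equivalent to
$(1\times\sigma_\FFF)^*\EEE$. It depends only on the equivalence class of $\FFF$ and
is compatible with base change.
\end{proposition}

\begin{proof}
By Lemma \ref{cohomology}, the sheaf $\WWW=\pr_{B*}\FFF$ is locally free of rank 5
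and commutes with base change. In the same way, as $H^i(\OOO_X)=0$ for $i>0$, we have
$\det\FFF\simeq\OOO_X(1)\boxtimes N$ for a line bundle $N$ on $B$. Put
$D=\det\WWW\otimes N^{-2}$. The Pl\"ucker relation holds over any ring, so (\ref{pf})
defines a map
$$
P:\WWW^\dual\otimes D=\wedge^4\WWW\otimes N^{-2}\longrightarrow V\otimes\OOO_B .
$$
By Proposition \ref{key}, $\WWW$ generates $\FFF$ and $P$ is injective on every fiber.
The image of $P$ is thus a rank-5 subbundle $\LLL_B$. It commutes with base change and
is unaffected by twisting $\FFF$. The verifications below are local on $B$, and we
trivialize $N$ and $D$ while making them.

For a closed point $x=[s]\in X$, put $\FFF_x=\FFF|_{\{x\}\times B}$. This is a rank-2
quotient bundle of $\WWW$, so locally $\WWW$ has a basis adapted to $x$, that is, one in
which $a_3,a_4,a_5$ vanish on $\{x\}\times B$. The first line of (\ref{diff}) holds with
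coefficients in $\OOO_B$, and with Lemma \ref{quadrics}~(ii) it gives
\begin{equation}\label{inclusion}
P(\FFF_x^\dual)\subset U_x\otimes\OOO_B .
\end{equation}

{\em The subbundle $\LLL_B$ is isotropic.} Let $f$ be the section of $\Sym^2\WWW$
obtained by pulling back the quadratic form of $V$. By (\ref{inclusion}), its image in
$\Sym^2\FFF_x$ is zero for every $x$. Given a closed point $b\in B$,
Lemma~\ref{petri}~(ii) provides finitely many points $x_i$ for which the map of vector
bundles $\Sym^2\WWW\to\bigoplus_i\Sym^2\FFF_{x_i}$ is injective on the fiber at $b$. It
is then injective near $b$, so $f=0$. Hence $\LLL_B$ defines a morphism
$\sigma_\FFF:B\to\Sigma^+\sqcup\Sigma^-$. On closed points it agrees with $\sigma$, so
it takes values in $\Sigma^-$.

{\em The morphism $\sigma_\FFF$ factors through $\Gamma$.} Represent it locally by a
section $t$ of $S^-\otimes\OOO_B$; this section is annihilated by $\LLL_B$. Let
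$x=[s]\in X$, and put $v=P(a_1^\dual)$ for a basis adapted to $x$. Then $vt=0$, and
$vs=0$ by (\ref{inclusion}). As $v$ vanishes nowhere, there is locally a section $v'$ of
$V\otimes\OOO_B$ with $(v,v')=1$. So $s=(vv'+v'v)s=vv's$, and
$$
\beta(s,t)=\beta(v's,vt)=0 .
$$
These vectors $s$ span $A$, so $t$ is a section of $A^\perp\otimes\OOO_B$.

{\em The family $\FFF$ is induced by $\EEE$.} The map $P$ embeds $\FFF^\dual\otimes D$
as a rank-2 subbundle in the pullback of $\LLL_B$ to $X\times B$. By (\ref{inclusion}),
the composite map to $(V\otimes\OOO)/\UUU$ vanishes on $\{x\}\times B$ for every $x$. As
$X$ is reduced, it vanishes identically. By (\ref{universal}), $\FFF^\dual\otimes D$ is
therefore a subbundle of $(1\times\sigma_\FFF)^*\EEE^\dual$. Both have rank 2, so they
coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{rho}, pulling back $\EEE$ defines a natural transformation from the
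functor of points of $\Gamma$ to the moduli functor. Proposition \ref{families} gives a
transformation in the opposite direction, and shows that the composite is the identity
of the moduli functor. The other composite is induced by the morphism
$\sigma_\EEE:\Gamma\to\Gamma$. This morphism fixes all closed points by
Lemma~\ref{left-inverse}, and $\Gamma$ is reduced by Lemma \ref{dualsect}, so it is the
identity. Hence $\Gamma$ represents the moduli functor: $\rho$ is an isomorphism and
$\EEE$ is a universal bundle.
\end{proof}

\begin{remark}
The same proof gives the analogous result of \cite{IM} for a transversal section
$X=\Sigma^+\cap\PP^7$ with $\Pic X=\ZZ\cdot\OOO_X(1)$: the moduli space $M_X(2;1,5)$ of
this K3 surface is the orthogonal K3 surface $\check X$. In Proposition \ref{rho}, the
scheme $Z$ is then finite of length 5. In Lemma \ref{cohomology}, one has $\chi(E)=5$
and $H^2(E)=H^0(E(-1))^\dual=0$ at once. In Proposition \ref{families}, the vanishing of
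$H^1(\OOO_X)$ suffices to define $N$. The argument does not cover the curve sections
treated in \cite{IM}, since Lemmas \ref{quadrics}~(iii) and \ref{petri} depend on the
Picard group.
\end{remark}

\begin{thebibliography}{BKM}

\bibitem[AN]{AN} M. Aprodu, J. Nagel, {\em Non-vanishing for Koszul cohomology of
curves}, Comment. Math. Helv. {\bf 82} (2007), 617--628.

\bibitem[BKM]{BKM} A. Bayer, A. Kuznetsov, E. Macr\`\i, {\em Mukai models of Fano
varieties}, arXiv:2501.16157.

\bibitem[BeF]{BeF} A. Bertram, B. Feinberg, {\em On stable rank two bundles with
canonical determinant and many sections}, in: Algebraic Geometry, Lecture Notes in
Pure and Appl. Math. {\bf 200}, Dekker, 1998, 259--269.

\bibitem[BF-1]{BF-1} M. C. Brambilla, D. Faenzi, {\em Vector bundles on Fano
threefolds of genus 7 and Brill--Noether loci}, arXiv:0810.3138.

\bibitem[BF-2]{BF-2} M. C. Brambilla, D. Faenzi, {\em Moduli spaces of rank-2 ACM
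bundles on prime Fano threefolds}, Michigan Math. J. {\bf 60} (2011), 113--148.

\bibitem[C]{C} C. Chevalley, {\em The Algebraic Theory of Spinors}, Columbia
University Press, 1954.

\bibitem[HL]{HL} D. Huybrechts, M. Lehn, {\em The Geometry of Moduli Spaces of
Sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[IM]{IM} A. Iliev, D. Markushevich, {\em Elliptic curves and rank-2 vector
bundles on the prime Fano threefold of genus 7}, Adv. Geom. {\bf 4} (2004), 287--318.
Statements are numbered as in arXiv:math/0209094.

\bibitem[K-1]{K-1} A. Kuznetsov, {\em Derived category of $V_{12}$ Fano threefolds},
arXiv:math/0310008.

\bibitem[K-2]{K-2} A. Kuznetsov, {\em Derived categories of families of Fano
threefolds}, arXiv:2202.12345.

\bibitem[Mu-1]{Mu-1} S. Mukai, {\em Biregular classification of Fano 3-folds and Fano
manifolds of coindex 3}, Proc. Nat. Acad. Sci. USA {\bf 86} (1989), 3000--3002.

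\bibitem[Mu-2]{Mu-2} S. Mukai, {\em Curves and symmetric spaces, I}, Amer. J. Math.
{\bf 117} (1995), 1627--1644.

\bibitem[RS]{RS} K. Ranestad, F.-O. Schreyer, {\em Varieties of sums of powers},
J. Reine Angew. Math. {\bf 525} (2000), 147--181.

\bibitem[V]{V} C. Voisin, {\em Green's generic syzygy conjecture for curves of even
genus lying on a K3 surface}, J. Eur. Math. Soc. {\bf 4} (2002), 363--404.

\end{thebibliography}

\end{document}
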